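# The $k$-Dirac complex in every dimension, and the sharp range of its Poincaré lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salač constructed the $k$-Dirac complex in dimension $N$ and proved that it is formally exact when $N$ is even and $N\ge 2k$. We remove both hypotheses and prove that the complex is always locally exact on analytic sections. We then prove that it is locally exact on smooth sections if and only if $N$ is odd or $N\ge 2k$. We also obtain the minimal resolution of the Euclidean $k$-Dirac operator for all $k$ and $N$.

## 1. Introduction

Fix $k\ge2$ and $N\ge3$, and put $n=\lfloor N/2\rfloor$. The big cell of the Grassmannian of isotropic $k$-planes in $\mathbb R^{N+k,k}$ is a two-step nilpotent group $G_-$. It has exponential coordinates $x_{i\alpha}$ and $y_{ij}=-y_{ji}$, where $1\le i,j\le k$ and $1\le\alpha\le N$. Its left-invariant vector fields are
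$$Y_{ij}=\partial_{y_{ij}}\quad(Y_{ii}=0),\qquad X_{i\alpha}=\partial_{x_{i\alpha}}-\tfrac12\sum_jx_{j\alpha}Y_{ij},\qquad [X_{i\alpha},X_{j\beta}]=\delta_{\alpha\beta}Y_{ij}.$$
The *$k$-Dirac operator* acts on spinor-valued functions by
$$D_0\phi=\Big(\sum_\alpha\gamma_\alpha X_{i\alpha}\phi\Big)_{i=1,\dots,k},\qquad \gamma_\alpha\gamma_\beta+\gamma_\beta\gamma_\alpha=-2\delta_{\alpha\beta}.$$
On functions independent of $y$ it is the Euclidean $k$-Dirac operator of Clifford analysis.

**Previous results.**

- For even $N\ge2k$, Salač [S1, Theorem 7.14] extended $D_0$ to a formally exact complex of invariant operators. He also proved exactness on polynomials independent of $y$, and deduced a resolution of the Euclidean operator [S2]. These papers leave open the odd case and the unstable range $N<2k$.
- For odd $N$, Franek [F] constructed a sequence of invariant operators starting with $D_0$, without proving exactness.
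- In the unstable range, Krump [K] treated $(k,N)=(4,6)$. Krump and Souček [KS] constructed a complex for $N=4$ and all $k$, without proving exactness.
- The Euclidean resolution is also known for $N=4$ [B, ALPS] and for small $k$ [CSSS]. Sam and Weyman [SW, §4] treat the corresponding module over the polynomial ring for $k\le n$, in both parities. Shi and Wang [ShW] give analytic applications of the first Euclidean operators.

Local exactness on the Grassmannian itself is raised as a question in [S3]. I know of no previous answer, even for even $N\ge2k$.

**What is new.** The theorem in §2 extends the main theorem of [S1] to all $(k,N)$. It also strengthens formal exactness to local exactness, and determines exactly when the smooth version holds.

## 2. Statement

### Lie algebras

Write $\mathfrak g=\mathfrak{so}(N+2k,\mathbb C)=\Lambda^2\mathbb C^{N+2k}$, acting by $(u\wedge v)z=(v,z)u-(u,z)v$. Take a basis $e_i,v_\alpha,f_i$ whose only nonzero products are $(e_i,f_i)=(v_\alpha,v_\alpha)=1$. Put
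$$A_{ij}=e_i\wedge f_j,\qquad X_{i\alpha}=v_\alpha\wedge f_i,\qquad Y_{ij}=f_j\wedge f_i .$$
The $X$'s and $Y$'s span the complexified Lie algebra $\mathfrak n$ of $G_-$, and $[A_{ij},X_{l\alpha}]=-\delta_{il}X_{j\alpha}$.

Let $\mathfrak p$ be the stabilizer of $\langle e_1,\dots,e_k\rangle$. Its Levi factor is $\mathfrak g_0=\mathfrak{gl}(k)\oplus\mathfrak{so}(N)$. Put $U=U(\mathfrak n)$ and $E=\langle f_1,\dots,f_k\rangle$. We write weights in the standard coordinates, with a bar after the first $k$ entries.

### The index set

We define a set $\mathcal A$ of partitions $a=(a_1\ge\dots\ge a_k\ge0)$. For $a\in\mathcal A$ we define a degree $r(a)$ and a dominant $\mathfrak{so}(N)$-weight $\nu_a$. Let $\operatorname{rk}a$ be the number of diagonal boxes of $a$.

*If $N=2n+1$*, then $\mathcal A$ consists of the self-conjugate partitions with at most $k$ parts, and
$$r(a)=\tfrac12(|a|+\operatorname{rk}a),\qquad \nu_a=(\tfrac12,\dots,\tfrac12).$$

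*If $N=2n$*, consider partitions $a$ with $a_1\le n$. Let $(b_1,\dots,b_n)$ be the conjugate partition, and put $c_i=b_i-i+\frac12$. Thus $c_1>\dots>c_n$. We let $a\in\mathcal A$ if $c_i+c_j\ne0$ for all $i<j$, and we put
$$q(a)=\#\{i<j:\ c_i+c_j>0\},\qquad r(a)=|a|-q(a).$$
We define $\nu_a$ by requiring that $\nu_a+(n-1,\dots,0)$ be the dominant conjugate of $c$ under the Weyl group of $\mathfrak{so}(2n)$.

In both cases let $W_a$ be the irreducible $\mathfrak p$-module with highest weight
$$\mu_a=\big(\tfrac{1-N}2-a_k,\dots,\tfrac{1-N}2-a_1\ \big|\ \nu_a\big).$$
Its $\mathfrak{gl}(k)$-factor is the Schur module $S_aE$, twisted by a character independent of $a$. Put
$$M(a)=U(\mathfrak g)\otimes_{U(\mathfrak p)}W_a=U\otimes W_a,\qquad \mathcal A_j=r^{-1}(j),\qquad F_j=\bigoplus_{a\in\mathcal A_j}M(a).$$
Finally, set
$$\Lambda=\Lambda(k,N)=\begin{cases}kn-\binom n2&\text{if }N=2n<2k,\\ \binom{k+1}2&\text{otherwise.}\end{cases}$$

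Given differentials $d:F_j\to F_{j-1}$ and a $U$-module $\mathcal F$, we obtain a complex
$$C^j(\mathcal F)=\operatorname{Hom}_U(F_j,\mathcal F)=\bigoplus_{a\in\mathcal A_j}\mathcal F\otimes W_a^*,\qquad D\phi=\phi\circ d .$$
We denote its cohomology by $H^j(\mathcal F)$, and call it *exact* if $H^j(\mathcal F)=0$ for all $j\ge1$. Let $\mathcal C^\infty$ and $\mathcal C^\omega$ be the complex-valued smooth and real-analytic germs at the identity $e\in G_-$. Equivalently, $\mathcal C^\omega$ consists of the holomorphic germs on the complexified group.

**Theorem.** *Let $k\ge2$ and $N\ge3$ be arbitrary.*

**(A)** *There is an exact sequence of $\mathfrak g$-modules $0\to F_\Lambda\to\dots\to F_1\to F_0$. The dual complex of invariant differential operators starts with the $k$-Dirac operator. It is formally exact: it is exact on polynomials, in each weighted degree.*

**(B)** *The complex $C^\bullet(\mathcal C^\omega)$ is exact.*

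**(C)** *The complex $C^\bullet(\mathcal C^\infty)$ is exact if and only if $N$ is odd or $N\ge2k$. If $N=2n<2k$, then $H^j(\mathcal C^\infty)=0$ for $1\le j<n$, and $H^n(\mathcal C^\infty)\neq0$.*

**(D)** *The subcomplex of polynomials independent of $y$ is exact if and only if $N$ is even or $N\ge2k-1$. In that case it gives the minimal resolution of the Euclidean $k$-Dirac operator. For every odd $N$, the minimal resolution is obtained from the one in dimension $N+1$ by restricting to functions independent of all $x_{i,N+1}$. These resolutions are exact on $C^\infty(\Omega)$ for every convex open $\Omega\subseteq\mathbb R^{kN}$.*

**Remarks.**

1. Homomorphisms of the modules $M(a)$ correspond to invariant operators on the whole Grassmannian [ČS, §1.4.10], so the local statements hold at every point. For even $N$ the bundles exist on the complex Grassmannian, as in [S1]. For odd $N$ the weights are integral only after a twist by $\det^{1/2}$. The holomorphic bundles are then local, while the real ones are global because one can twist by $|\det|^{1/2}$.
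2. For even $N$ we treat one half-spin module, as in [S1]. The outer automorphism gives the other.
3. By (A), $H^j(\mathcal F)=\operatorname{Ext}^j_U(F_0/dF_1,\mathcal F)$. So the failure in (C) depends only on $D_0$, and no other free resolution avoids it.
4. For $(k,N)=(3,4)$ the ranks are $2,6,20,30,18,4$, in agreement with the weights in [KS].

## 3. Combinatorics

**Lemma 1.**

1. *If $a'\subsetneq a$ both lie in $\mathcal A$, then $r(a')<r(a)$.*
2. *If $N=2n$ and $a\in\mathcal A$, then $r(a)\ge a_1$.*
3. *Let $N=2n$, and let $a$ have $a_1\le n$ and at most $n$ nonzero parts. Then $a\in\mathcal A$ if and only if $a$ is self-conjugate. In that case $r(a)=\frac12(|a|+\operatorname{rk}a)$.*
4. *The maximum of $r$ is $\Lambda$.*

*Proof.* (1) This is clear for odd $N$. Let $N$ be even. Then $c'_p\le c_p$ for all $p$, and $|a|-|a'|$ is the cardinality of
$$T=\{(p,x):\ x\in\tfrac12+\mathbb Z,\ c'_p<x\le c_p\}.$$
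The difference $q(a)-q(a')$ counts the pairs $i<j$ with $c'_i+c'_j<0<c_i+c_j$. Map such a pair into $T$ as follows:

- if $c_i+c'_j\ge0$, send it to $(i,-c'_j)$;
- if $c_i+c'_j<0$, send it to $(j,-c_i)$.

An image $(p,x)$ of the first kind has $-x<c'_p$. One of the second kind has $-x>c_p$. So the image determines its kind, and then the pair. The map is injective.

Let $p$ be the largest index with $c'_p<c_p$. The element $(p,c_p)$ is not an image of the second kind, since those satisfy $x<c_p$. If it were of the first kind, then $c_p=-c'_j=-c_j$ for some $j>p$, contradicting $a\in\mathcal A$. So the map is not surjective, and $q(a)-q(a')<|a|-|a'|$.

(2) If $j>i$ and $c_i+c_j>0$, then $|c_j|<c_i$. The numbers $|c_j|$ are distinct. So for fixed $i$ there are at most $\max(c_i-\frac12,0)=\max(b_i-i,0)$ such $j$. Hence
$$r(a)\ge\sum_i\min(b_i,i)\ge a_1.$$

(3) The sets $\{c_i\}_{i\le n}$ and $\{i-a_i-\frac12\}_{i\le n}$ are complementary in $\{\pm\frac12,\dots,\pm(n-\frac12)\}$ [M, I.(1.7)]. Thus $a\in\mathcal A$ exactly when the second set is $\{-c_i\}$, that is, when $a=b$. In that case every absolute value occurs among the $c_i$, so the first inequality in (2) is an equality. Its right side counts the boxes on or above the diagonal.

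(4) If $N=2n<2k$, the largest element of $\mathcal A$ is the rectangle $(n^k)$, for which all $c_i$ are positive. Otherwise it is the square $(k^k)$. Now use (1) and (3). ∎

## 4. Proof of (A)

### 4.1. Even dimension

We use an algebraic form of the Penrose transform of [S1]. The difficulty in the unstable range is to assemble the higher differentials of its spectral sequence into one complex. Lemma 1(1) lets us choose a filtration with no higher differentials.

Let $\mathfrak r$ be the standard parabolic subalgebra with Levi factor $\mathfrak{gl}(k+n)$. Put $\mathfrak q=\mathfrak p\cap\mathfrak r$, so that $\mathfrak r/\mathfrak q\cong E\otimes\mathbb C^n$. The weight $\lambda=(\frac12-n)(1,\dots,1)$ is a character of $\mathfrak r$. The generalized Verma module $M_{\mathfrak r}(\lambda)$ has the relative Koszul resolution
$$B_p=U(\mathfrak g)\otimes_{U(\mathfrak q)}\big(\Lambda^p(\mathfrak r/\mathfrak q)\otimes\mathbb C_\lambda\big)=\bigoplus_{|a|=p}M_{\mathfrak q}(\lambda_a).$$
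The second equality is Cauchy's formula. Here $a$ runs over the partitions contained in $(n^k)$, and
$$\lambda_a=\lambda+(-a_k,\dots,-a_1\,|\,b_1,\dots,b_n).$$
By Pieri's rule, the differential has a component from $a$ to $a'$ only if $a'\subsetneq a$. Thus every set $J$ of partitions that is closed downwards defines a subcomplex $B(J)$.

Let $K=\mathrm{Spin}(2n)$, with complexified Lie algebra $\mathfrak k\subset\mathfrak g_0$. Let $K_0\subset K$ be the preimage of $\mathrm U(n)$. Let $\Pi_i$ be the left derived Bernstein functors from $(\mathfrak g,K_0)$-modules to $(\mathfrak g,K)$-modules. We use the following standard facts [KV, Chapters II and IV].

- The functors $\Pi_i$ commute with direct limits, with restriction to $\mathfrak k$, with induction from $\mathfrak p$ to $\mathfrak g$, and with outer tensor products by $\mathfrak{gl}(k)$-modules.
- (Borel–Weil–Bott.) Let $Z$ be an irreducible $K_0$-module with highest weight $\nu$. If $\nu+\rho_{\mathfrak k}$ is singular, then all $\Pi_i(U(\mathfrak k)\otimes_{U(\mathfrak k\cap\mathfrak q)}Z)$ vanish. Otherwise choose $w$ with $w(\nu+\rho_{\mathfrak k})$ dominant. Then the only nonzero one has $i=\ell(w)$, and it is irreducible with highest weight $w(\nu+\rho_{\mathfrak k})-\rho_{\mathfrak k}$. One always has $\ell(w)\le\kappa:=\binom n2$.

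The last $n$ entries of $\lambda_a+\rho$ are $c_1,\dots,c_n$. Therefore
$$\Pi_iM_{\mathfrak q}(\lambda_a)=\begin{cases}M(a)&\text{if }a\in\mathcal A\text{ and }i=\kappa-q(a),\\0&\text{otherwise.}\end{cases}\tag{1}$$

By the Poincaré–Birkhoff–Witt theorem, the $\mathfrak k$-module $M_{\mathfrak r}(\lambda)$ has an exhaustive increasing filtration with quotients $U(\mathfrak k)\otimes_{U(\mathfrak k\cap\mathfrak q)}Z$. Here $Z$ runs over the irreducible constituents of $S(\mathfrak g/(\mathfrak k+\mathfrak r))\otimes\mathbb C_\lambda$. Writing $\mathbb H_i$ for the hyper-derived functors of $\Pi$, we get
$$\mathbb H_i(B)=\Pi_iM_{\mathfrak r}(\lambda)=0\qquad(i>\kappa).\tag{2}$$

Let $J_j$ be the set of partitions contained in some $a\in\mathcal A$ with $r(a)\le j$. By Lemma 1(1), we have $J_j\cap\mathcal A=\mathcal A_0\cup\dots\cup\mathcal A_j$, and every element of $\mathcal A_j$ is maximal in $J_j$. So there are subcomplexes
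$$B(J_{j-1})\subseteq B(J_j\setminus\mathcal A_j)\subseteq B(J_j).$$
The first quotient involves no element of $\mathcal A$, so $\mathbb H_*$ vanishes on it by (1). The second quotient has zero differential. It consists of the modules $M_{\mathfrak q}(\lambda_a)$ with $a\in\mathcal A_j$, placed in degrees $|a|$. Since $|a|+\kappa-q(a)=\kappa+j$, we obtain
$$\mathbb H_i\big(B(J_j)/B(J_{j-1})\big)=\begin{cases}F_j&i=\kappa+j,\\0&\text{otherwise.}\end{cases}$$
Similarly, $\mathbb H_*(B/B(J_\Lambda))=0$.

The first page of the spectral sequence of the filtration $B(J_j)$ thus has a single row. This row is a complex of $\mathfrak g$-modules $F_\bullet$ with $H_j(F_\bullet)=\mathbb H_{\kappa+j}(B)$. By (2), it is exact in positive degrees.

### 4.2. Odd dimension

Put $\mu=\mu_\emptyset$. Then
$$\mu+\rho=(k-\tfrac12,\dots,\tfrac12\ |\ n,\dots,1).$$
This weight is regular. Its integral root system is $B_k\times B_n$, for which it is dominant.

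Soergel's theorem [So, Theorem 11] (see also [Hu, §13.13]) says that a regular block of category $\mathcal O$ depends, up to equivalence, only on its integral Weyl group as a Coxeter system. The equivalence matches the Verma modules with the same Weyl group label. So the principal block of $\mathfrak g'=\mathfrak{so}(2k+1)\oplus\mathfrak{so}(2n+1)$ is equivalent to the block of $\mu$. The Verma module of highest weight $w\cdot0$ goes to the one of highest weight $w\cdot\mu$.

The set $I$ of simple roots of $\mathfrak g_0$ consists of simple roots of $B_k\times B_n$. It defines a parabolic subalgebra of $\mathfrak g'$ with Levi factor $\mathfrak{gl}(k)\oplus\mathfrak{so}(2n+1)$. On either side, the generalized Verma module labelled $w$ is the quotient of the Verma module labelled $w$ by the unique Verma submodules labelled $s_\alpha w$, for $\alpha\in I$ [Hu, §9.4]. Hence the equivalence also matches generalized Verma modules.

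By Lepowsky [Lep], the trivial $\mathfrak g'$-module has a resolution whose $j$-th term is the sum of the generalized Verma modules labelled by the minimal coset representatives of length $j$. These representatives correspond to subsets $\{p_1>\dots>p_s\}\subseteq\{0,\dots,k-1\}$. The representative $w$ changes the signs of the entries $p_i+\frac12$ and reorders the first $k$ entries decreasingly. Its length is $\sum(p_i+1)$.

Let $a$ be the self-conjugate partition with Frobenius coordinates $(p_1,\dots,p_s\,|\,p_1,\dots,p_s)$. Then $w\cdot\mu=\mu_a$ and $\ell(w)=r(a)$. So the equivalence carries Lepowsky's resolution to the required exact sequence.

### 4.3. The first operator and formal exactness

The algebra $U$ is a polynomial representation of $GL(E)$, with the $X$'s in degree $1$ and the $Y$'s in degree $2$. By the Littlewood–Richardson rule, a $\mathfrak g_0$-map $W_a\to U\otimes W_{a'}$ vanishes unless $a'\subseteq a$. Its coefficients are then homogeneous of degree $|a|-|a'|$. In particular $F_\bullet$ is *minimal*: the entries of $d$ have no constant terms.

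By Lemma 1(1), $\mathcal A_0=\{\emptyset\}$ and $\mathcal A_1=\{(1)\}$. The corresponding $\mathfrak{so}(N)$-modules $\mathbb S$ and $\mathbb S'$ are spin modules, of opposite chirality if $N$ is even. The map $F_1\to F_0$ is nonzero, since otherwise $F_2\to F_1$ would be onto, contradicting minimality. As $\mathbb S'$ occurs once in $\mathbb C^N\otimes\mathbb S$, after rescaling we have
$$d(f_i\otimes\sigma)=\sum_\alpha X_{i\alpha}\otimes\gamma_\alpha\sigma\qquad(\sigma\in\mathbb S').\tag{3}$$
This is dual to the $k$-Dirac operator.

The pairing $(u,f)\mapsto(uf)(e)$ identifies the polynomials on $G_-$ with the graded dual of $U$. So the complex on polynomials is the graded dual of $F_\bullet$, and it is exact in each weighted degree. This proves (A). ∎

Any two exact sequences with the terms $F_j$ are minimal resolutions of the cokernel of (3). They are therefore related by a $U$-linear, $\mathfrak g_0$-equivariant isomorphism. By Lemma 1(1), this isomorphism only rescales the summands. In particular, for even $N\ge2k$ our complex is that of [S1].

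## 5. Proof of (B)

Part (B) follows from (A) and the next lemma. The lemma is of classical Cartan–Kähler type, and we prove it by Riquier's method of majorants.

**Lemma 2.** *$\mathcal C^\omega$ is an injective $U$-module.*

*Proof.* List the $X_{i\alpha}$ and the $Y_{ij}$ with $i<j$ as $T_1,\dots,T_s$. In the coordinates $t\mapsto\exp(t_1T_1)\cdots\exp(t_sT_s)$ we have $(T^\alpha f)(e)=\partial_t^\alpha f(0)$. So $\mathcal C^\omega$ is identified with the linear forms $\ell$ on $U$ that satisfy $|\ell(T^\alpha)|\le C^{|\alpha|+1}|\alpha|!$ for some $C$.

Let $J\subseteq U$ be a left ideal and let $\phi:J\to\mathcal C^\omega$ be $U$-linear. By Baer's criterion, it suffices to find $f\in\mathcal C^\omega$ with $\phi(h)=hf$ for all $h\in J$.

Order the exponents first by $|\alpha|$ and then lexicographically. Leading exponents add under multiplication. By Dickson's lemma, there are monic $g_1,\dots,g_m\in J$, with leading exponents $\eta_i$, such that the set of leading exponents of $J$ is $\Gamma=\bigcup_i(\eta_i+\mathbb N_0^s)$. For each $\alpha\in\Gamma$ choose a suitable $i$ and put $h_\alpha=T^{\alpha-\eta_i}g_i$. The $h_\alpha$ form a basis of $J$, and the $T^\alpha$ with $\alpha\notin\Gamma$ span a complement. Define
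$$\ell(h)=\phi(h)(e)\quad(h\in J),\qquad \ell(T^\alpha)=0\quad(\alpha\notin\Gamma).$$
Since the $\phi(g_i)$ are analytic, $|\ell(h_\alpha)|\le C^{|\alpha|+1}|\alpha|!$ for some $C\ge1$.

For $\theta\in[1,\infty)^s$ and $R\ge C$, put
$$\omega_\alpha=|\alpha|!\,R^{|\alpha|}\theta^\alpha,\qquad \Big\|\sum u_\alpha T^\alpha\Big\|=\sum|u_\alpha|\,\omega_\alpha.$$
We claim that $\theta$ and $R$ can be chosen so that
$$\|h_\alpha-T^\alpha\|\le\tfrac12\omega_\alpha\qquad\text{for all }\alpha\in\Gamma.\tag{4}$$

All brackets are central, so, with $1_j$ the $j$-th unit exponent,
$$T^\beta T_j=T^{\beta+1_j}+\sum_{l>j}\beta_l[T_l,T_j]T^{\beta-1_l}.$$
Fix $\eta$ and iterate this identity. It shows that $T^\beta T^\eta-T^{\beta+\eta}$ is a sum of boundedly many monomials, whose exponents lie at bounded distance from $\beta$. Each has degree $|\beta|+|\eta|-p$ for some $1\le p\le|\eta|$, and coefficient $O((1+|\beta|)^p)$. The factorials in $\omega$ absorb these coefficients. Hence, uniformly in $\beta$,
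$$\|T^\beta T^\eta-T^{\beta+\eta}\|\le C_{\eta,\theta}R^{-1}\omega_{\beta+\eta}.$$

Now let $T^\eta$ be a nonleading monomial of $g_i$. The ratio $\omega_{\beta+\eta}/\omega_{\beta+\eta_i}$ equals $\theta^{\eta-\eta_i}$ if $|\eta|=|\eta_i|$, and is at most $R^{-1}\theta^{\eta-\eta_i}$ otherwise. Choose $\theta_1\gg\dots\gg\theta_s\ge1$ to make the finitely many ratios of the first kind small. Then choose $R$ large. This proves (4).

We have $|\ell(h_\alpha)|\le C\omega_\alpha$. Together with (4), induction along the order gives $|\ell(T^\alpha)|\le2C\omega_\alpha$ for all $\alpha$. So $\ell$ corresponds to some $f\in\mathcal C^\omega$. For $u\in U$ and $h\in J$,
$$(uhf)(e)=\ell(uh)=(u\phi(h))(e).$$
Thus $hf=\phi(h)$. ∎

## 6. Null-homotopic Laplacians, and the proof of (D)

Put
$$\Delta_i=\sum_\alpha X_{i\alpha}^2,\qquad Q_i=\Delta_i+2\sum_{l\ne i}Y_{il}A_{li}\in U(\mathfrak g).$$

**Lemma 3.** *The action of $Q_i$ on $F_\bullet$ is a $U$-linear chain map, and it is $U$-linearly homotopic to zero.*

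*Proof.* It is a chain map because $d$ is $\mathfrak g$-linear. We have
$$[\Delta_i,X_{p\beta}]=2Y_{ip}X_{i\beta},\qquad \Big[\sum_lY_{il}A_{li},X_{p\beta}\Big]=-Y_{ip}X_{i\beta}.$$
So $Q_i$ commutes with the $X_{p\beta}$, and these generate $U$.

For $l\ne i$, the element $A_{li}$ kills $W_\emptyset$. For fixed $i$ the $X_{i\alpha}$ commute. So for $\sigma\in\mathbb S$, formula (3) gives
$$Q_i(1\otimes\sigma)=\Delta_i\otimes\sigma=-\sum_\beta X_{i\beta}\,d(f_i\otimes\gamma_\beta\sigma).$$
Thus $Q_i$ induces zero on $F_0/dF_1$. Since $F_\bullet$ is a free resolution of this module, $Q_i$ is null-homotopic. ∎

For every $U$-module $\mathcal F$ we therefore have a null-homotopic endomorphism of $C^\bullet(\mathcal F)$, given by
$$(Q_i\phi)(w)=\Delta_i\phi(w)+2\sum_{l\ne i}Y_{il}\,\phi(A_{li}w)\qquad(w\in W_a).\tag{5}$$

**Proof of (D).** Let $\mathcal R=U/(Y_{ij})=\mathbb C[\xi_{i\alpha}]$ and $\underline F=\mathcal R\otimes_UF$. The complex on $y$-independent polynomials is the graded dual of $\underline F$. For odd $N$, let $\underline F'$ be the complex obtained from the complex $\underline F$ of dimension $N+1$ by setting all $\xi_{i,N+1}=0$.

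Both are minimal complexes of free $\mathcal R$-modules. Both begin with the symbol of the Euclidean $k$-Dirac operator in dimension $N$. For $\underline F'$, this follows by using $\gamma_{N+1}$ to identify the two half-spin modules.

By Lemma 3, $\xi_i\cdot\xi_i$ kills the homology of both complexes. By $\mathfrak{gl}(k)$-equivariance, so does every $\xi_i\cdot\xi_j$. The homology is therefore supported on the set of $k$-tuples that lie in an isotropic subspace of dimension $p=\min(k,n)$. These subspaces form a variety of dimension $p(N-p)-\binom{p+1}2$. So the support has codimension at least
$$(k-p)(N-p)+\binom{p+1}2=\begin{cases}\Lambda(k,N)&N\text{ even},\\ \Lambda(k,N+1)&N\text{ odd}.\end{cases}$$

A complex of finite free $\mathcal R$-modules of length $m$, whose homology is supported in codimension at least $m$, is exact in positive degrees. This is the Peskine–Szpiro acyclicity lemma [E, Lemma 20.11], applied at a minimal prime of the support of the positive-degree homology.

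The lemma applies to $\underline F$ for even $N$, and to $\underline F'$ for all odd $N$. It also applies to $\underline F$ for odd $N\ge2k-1$, since then $\Lambda(k,N)=\Lambda(k,N+1)$.

For odd $N<2k-1$ we have $\Lambda(k,N)-\Lambda(k,N+1)=\binom{k-n}2>0$. Minimal resolutions are unique, so in this case $\underline F$ is not a resolution.

Finally, by the Ehrenpreis–Malgrange–Palamodov theorem [Hö, §7.6], a resolution by finite free $\mathcal R$-modules induces an exact complex on $C^\infty(\Omega)$ for convex $\Omega$. ∎

## 7. Proof of (C): vanishing

We pass from smooth to analytic germs one block of variables at a time. List the blocks as
$$y_{12},\ y_{13},\ \dots,\ y_{k-1,k},\ x_1,\ \dots,\ x_k,\qquad\text{where }x_i=(x_{i\alpha})_\alpha.$$
Let $\mathcal E_t\subseteq\mathcal C^\infty$ consist of the germs that extend smoothly to complex values of the first $t$ blocks, holomorphically in those blocks. These are $U$-submodules, decreasing from $\mathcal E_0=\mathcal C^\infty$ to $\mathcal C^\omega$.

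**Lemma 4.** *The following operator $L$ is bijective on $\mathcal E_{t-1}/\mathcal E_t$:*

- *$L=\Delta_i$, if the $t$-th block is $x_i$;*
- *$L=\Delta_i+\Delta_j+2\sqrt{-1}\,sY_{ij}$, if the $t$-th block is $y_{ij}$, where $s\in\mathbb Z$ and $2|s|\notin\{N,N+2,N+4,\dots\}$.*

*Proof.* In the first case let $H\cong\mathbb R^N$ be the subgroup generated by the $X_{i\alpha}$. In the second case let $H$ be the Heisenberg group of dimension $2N+1$ generated by the $X_{i\alpha}$ and $X_{j\alpha}$.

In both cases there is a locally integrable function $\Phi$ on $H$, real-analytic away from $e$, such that
$$L(u*\Phi)=u=(Lu)*\Phi\qquad\text{for }u\in C_c^\infty(H).$$
Here $(u*\Phi)(h)=\int u(h')\Phi(h'^{-1}h)\,dh'$. In the first case $\Phi$ is the Newton kernel. In the second case $L$ is a multiple of the Folland–Stein operator $\mathcal L_{2s}$, and our hypothesis is their admissibility condition [FS, §§6–7]. In standard Heisenberg coordinates $(z,v)$, the kernel is a multiple of
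$$(|z|^2-\sqrt{-1}\,v)^{-N/2-s}\,(|z|^2+\sqrt{-1}\,v)^{-N/2+s}.$$

Write the points of $G_-$ as $\exp(p)h$, with $h\in H$ and $p$ in the span of the remaining basis vectors. This change of coordinates adds quadratic polynomials in $x$ to the $y$'s, so it preserves every $\mathcal E_t$. In the new coordinates $L$ acts only on $h$, and the first $t-1$ blocks are among the parameters $p$. The $t$-th block is the coordinate on the centre of $H$. We write $h+\tau$ for translation in this block, and $\partial_\tau$ for the derivative in the direction $\tau$.

Below, $\chi\in C_c^\infty(H)$ equals $1$ near $e$. Its support is small enough for the germs involved and their extensions to be defined near it.

*Surjectivity.* If $f\in\mathcal E_{t-1}$, then $(\chi f)*\Phi\in\mathcal E_{t-1}$, and $L$ maps this germ to $f$.

*Injectivity.* Let $f\in\mathcal E_{t-1}$ and suppose $u=Lf\in\mathcal E_t$. Then
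$$\chi f=(\chi u)*\Phi+([L,\chi]f)*\Phi .$$
The last term lies in $\mathcal E_t$, because $[L,\chi]f$ vanishes near $h=e$ and $\Phi$ is analytic away from $e$.

For the first term put $u_\tau(p,h)=u(p,h+\tau)$. Differentiate $((\chi u_{\sigma\tau})*\Phi)(p,h+(1-\sigma)\tau)$ in $\sigma$ and integrate from $0$ to $1$. For small real $\tau$ this gives
$$((\chi u)*\Phi)(p,h+\tau)=((\chi u_\tau)*\Phi)(p,h)+\int_0^1\big(((\partial_\tau\chi)\,u_{\sigma\tau})*\Phi\big)(p,h+(1-\sigma)\tau)\,d\sigma .$$
For $h$ near $e$, both terms on the right extend to small complex $\tau$ and to complex values of the first $t-1$ blocks. The extensions are smooth, and holomorphic in these variables. This holds because $u\in\mathcal E_t$, and because the integral evaluates $\Phi$ only on a compact set not containing $e$. Taking $h$ with central coordinate zero, we conclude that $(\chi u)*\Phi\in\mathcal E_t$. Hence $f\in\mathcal E_t$. ∎

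Call a degree $m$ *good* if $N$ is odd, or if $a_1-a_k<n$ for all $a\in\mathcal A_m$.

**Proposition 5.** *If $m-1$ and $m$ are good, then $H^m(\mathcal C^\infty/\mathcal C^\omega)=0$.*

*Proof.* By the long exact sequences, it suffices to treat each $\mathcal F=\mathcal E_{t-1}/\mathcal E_t$. Put $Q=Q_i$ if the $t$-th block is $x_i$, and $Q=Q_i+Q_j$ if it is $y_{ij}$. We claim that $Q$ is bijective on $C^\bullet(\mathcal F)$ in every good degree.

In the first case, grade $W_a$ by the eigenvalues of $A_{ii}$. Each $A_{li}$ with $l\ne i$ lowers this grading. So (5) is a triangular matrix of operators with diagonal entries $\Delta_i$, and Lemma 4 applies.

In the second case,
$$Q=\Delta_i+\Delta_j+2Y_{ij}(A_{ji}-A_{ij})+2\sum_{l\ne i,j}(Y_{il}A_{li}+Y_{jl}A_{lj}).$$
Grade $W_a$ by $A_{ii}+A_{jj}$. The last sum lowers this grading. The element $A_{ji}-A_{ij}$ preserves it and is conjugate to $\sqrt{-1}(A_{ii}-A_{jj})$. It is therefore diagonalizable on $W_a$, with eigenvalues $\sqrt{-1}\,s$ where $s\in\mathbb Z$ and $|s|\le a_1-a_k$.

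So $Q$ is triangular with diagonal entries $\Delta_i+\Delta_j+2\sqrt{-1}\,sY_{ij}$. Lemma 4 applies by parity if $N$ is odd, and because $2|s|<N$ if $N$ is even. This proves the claim.

Let $\phi\in C^m(\mathcal F)$ be closed. By Lemma 3, $Q\phi=D\psi$ for some $\psi\in C^{m-1}(\mathcal F)$. Write $\psi=Q\psi'$. Then $Q(\phi-D\psi')=0$, so $\phi=D\psi'$. ∎

For odd $N$ every degree is good.

For even $N\ge2k$, every $a\in\mathcal A$ is self-conjugate by Lemma 1(3). So $a_1\le k$, and $a_1=k$ forces $a_k\ge1$. Hence $a_1-a_k\le k-1<n$, and again every degree is good.

For $N=2n<2k$, every degree $m<n$ is good, by Lemma 1(2).

Together with (B), Proposition 5 now gives all the vanishing statements in (C).

## 8. Proof of (C): failure in degree $n$

Let $N=2n<2k$, and suppose that $H^n(\mathcal C^\infty)=0$. By (B) and §7,
$$H^m(\mathcal C^\infty/\mathcal C^\omega)=0\qquad\text{for all }m\le n.\tag{6}$$
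We derive a contradiction. In this section $\mathrm i=\sqrt{-1}$.

**Step 1: descent to a Heisenberg group.** We remove variables one at a time: first all $y_{jl}$ other than $y_{12}$, then all $x_{j\alpha}$ with $j\ge3$.

At a given stage, let $\mathcal F$ be the module of smooth germs modulo analytic germs in the remaining variables. Let $\partial$ be the derivative in the next variable to be removed. The formulas in §1 show that $\partial$ commutes with $U$ on these germs. It is onto on both smooth and analytic germs. So there is an exact sequence of $U$-modules
$$0\to\mathcal F'\to\mathcal F\xrightarrow{\ \partial\ }\mathcal F\to0,$$
where $\mathcal F'$ is the module at the next stage. The exact sequence $H^{m-1}(\mathcal F)\to H^m(\mathcal F')\to H^m(\mathcal F)$ shows that (6) is inherited.

At the end we obtain $H^n(\mathcal F)=0$, where $\mathcal F$ consists of smooth modulo analytic germs in $x_1,x_2,y_{12}$. Put $z=x_1+\mathrm ix_2\in\mathbb C^N$ and $t=-4y_{12}$. On these germs,
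$$Z_\alpha:=\tfrac12(X_{1\alpha}-\mathrm iX_{2\alpha})=\partial_{z_\alpha}+\mathrm i\bar z_\alpha\partial_t,\qquad \bar Z_\alpha:=\tfrac12(X_{1\alpha}+\mathrm iX_{2\alpha})=\partial_{\bar z_\alpha}-\mathrm iz_\alpha\partial_t .$$

**Step 2: CR functions give cocycles.** The basis $f_1-\mathrm if_2,\ f_1+\mathrm if_2,\ f_3,\dots,f_k$ of $E$ defines $\mathbb N_0^k$-gradings on $U$ and on each $W_a$. The differential preserves the resulting multidegree. Every multidegree in $W_a$ has all entries at most $a_1\le n$.

The elements $Z_\alpha$, $\bar Z_\alpha$ and $Y_{12}$ have multidegrees $(1,0,0,\dots)$, $(0,1,0,\dots)$ and $(1,1,0,\dots)$. Homogeneous elements of $\mathfrak n$ of all other multidegrees kill our germs. So, for a homogeneous $P\in U$ of positive total degree:

- if its first degree is $0$, then $P$ acts as a polynomial in the $\bar Z_\alpha$ without constant term;
- if its second degree is $0$, then $P$ acts as a polynomial in the $Z_\alpha$ without constant term.

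By Lemma 1(3), the hook $a=(n,1^{n-1})$ lies in $\mathcal A_n$. Since $k>n$, the module $W_a$ contains a vector $w\ne0$ of multidegree $(n,0,1^{n-1},0^{k-n-1})$. Choose a linear form $\ell$ on $\bigoplus_{a'\in\mathcal A_n}W_{a'}$ with $\ell(w)=1$ that vanishes in all other multidegrees.

Let $u(z,t)$ be a smooth germ with $\bar Z_\alpha u=0$ for all $\alpha$. Put $\phi=u\otimes\ell$. For a homogeneous generator $w'$ of $F_{n+1}$ we have $(D\phi)(w')=Pu$, where $P$ has multidegree $\deg w'-\deg w$. If $P\ne0$, its first degree is $0$, because the first degree of $w'$ is at most $n$. By minimality, $P$ has positive total degree. Hence $Pu=0$, and $\phi$ is closed.

By Step 1, $\phi=D\psi$ modulo analytic germs. The second degree of $w$ is $0$, so the same is true of every coefficient of $dw$. Evaluating at $w$ gives
$$u=\sum_\alpha Z_\alpha\psi_\alpha+u_0,$$
with $\psi_\alpha$ smooth and $u_0$ analytic. By the Cauchy–Kovalevskaya theorem, $u_0$ lies in the image of $Z_1$. So we may assume that $u_0=0$.

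**Step 3: Lewy's argument [Lew].** Let $G(\zeta)=\exp(-(\zeta/\mathrm i)^{-1/2})$ for $\operatorname{Im}\zeta\ge0$. This function is holomorphic in the open half-plane and smooth up to the boundary. It vanishes to infinite order at $0$, so it has no holomorphic extension across $0$.

The germ $u=G'(t+\mathrm i|z|^2)$ is smooth and is killed by all $\bar Z_\alpha$. By Step 2, $u=\sum Z_\alpha\psi_\alpha$. For small $\zeta=t+\mathrm is$ with $s>0$, put
$$V(\zeta)=\int_{|z|^2\le s}\sum_\alpha\partial_{z_\alpha}\psi_\alpha\,dz=\frac{\partial}{\partial s}\int_{|z|^2\le s}\sum_\alpha\bar z_\alpha\psi_\alpha\,dz .$$
Here $dz$ is Lebesgue measure, and the second equality is the divergence theorem. It follows that
$$2\mathrm i\,\partial_\zeta V=(\partial_s+\mathrm i\partial_t)V=\frac{\partial}{\partial s}\int_{|z|^2\le s}u\,dz=\frac{\pi^N}{(N-1)!}\,s^{N-1}G'(\zeta).$$
Hence a constant multiple $V_1$ of $\partial_{\bar\zeta}^{\,N-1}V$ satisfies $\partial_\zeta V_1=G'$.

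Rescaling gives $V=s^N\int_{|z|\le1}\Psi(\sqrt s\,z,t)\,dz$ with $\Psi$ smooth. So the derivatives of $V$ of order $N-1$ are $O(s)$, uniformly for $t$ near $0$.

Thus $G-V_1$ is antiholomorphic for $s>0$ and has continuous boundary values $G(t)$. By Morera's theorem, $\zeta\mapsto(G-V_1)(\bar\zeta)$ extends $G$ holomorphically across $0$. This is a contradiction.

Therefore $H^n(\mathcal C^\infty)\ne0$, and the theorem is proved. ∎

For $N=2n<2k$, the theorem locates the first degree in which the smooth Poincaré lemma fails. We do not determine the groups $H^j(\mathcal C^\infty)$ for $j>n$.
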